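# Tight Bounds on the Product Structure of Nearest-Neighbor Graphs and Ball Packings

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-nearest-neighbor graph of a point set joins each point to the $k$ points closest to it. Dvořák, Huynh, Joret, Liu, and Wood conjectured that every such graph in $\mathbb R^d$ is a subgraph of the strong product of $d-1$ paths and a graph $H$ whose treewidth depends only on $k$ and $d$. We disprove this for all $d\ge3$ and $k\ge2$, and we determine the correct bound. If $m$ paths are allowed, for any fixed $m$, then the treewidth of $H$ needed for $n$ points is
$$\Theta\big(n^{1-1/d}/(\log n)^{md/(d-1)}\big)$$
in the worst case. The same holds for contact graphs of ball packings.

The lower bound comes from graphs whose treewidth $\Theta(n^{1-1/d})$ is as large as the separator theorem permits and whose diameter is only $O((\log n)^{d/(d-1)})$. The upper bound combines sphere separators with a volume estimate for the small balls that are few steps away from a large ball.

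## 1 Introduction

We study whether two basic classes of geometric graphs can be described by graph products. The *$k$-nearest-neighbor graph ($k$-NN graph)* of a finite set in $\mathbb R^d$ has an edge between two points if one of them is among the $k$ points closest to the other, with ties broken arbitrarily. The *contact graph* of a packing of balls, whose radii may differ, has an edge between any two balls that touch. Miller, Teng, Thurston, and Vavasis [14] showed that both classes have balanced separators of size $O(n^{1-1/d})$, just like the $d$-dimensional grid.

In the plane, the separators can be explained by a product. Every planar graph, and thus every contact graph of disks, is a subgraph of the strong product of a path and a graph of constant treewidth [3]. Dujmović, Morin, and Wood [5] extended this to $k$-NN graphs in the plane. In higher dimensions, a similar explanation is available if there is only one length scale. Write $\mathbb Z^m$ for the strong product of $m$ two-way infinite paths. Then unit ball graphs in $\mathbb R^d$ with bounded clique number are subgraphs of $\mathbb Z^d\boxtimes K_c$ for a constant $c$ [6].

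Dvořák, Huynh, Joret, Liu, and Wood [6, Conjecture 28] conjectured that every $k$-NN graph in $\mathbb R^d$ is a subgraph of $H\boxtimes\mathbb Z^{d-1}$ for some graph $H$ whose treewidth is bounded in terms of $k$ and $d$. They also asked whether there is a product structure theorem for intersection graphs of balls with bounded ply. To discuss these problems quantitatively, let
$$\operatorname{rtw}_m(G)=\min\{\operatorname{tw}(H): G\subseteq H\boxtimes\mathbb Z^m\}.$$
For $m=1$, this is the *row-treewidth* [2].

### 1.1 Main Results and Discussion

Our main result gives the order of growth of this parameter for every number of paths. Throughout, we abbreviate $\Lambda=(\log n)^{d/(d-1)}$.

**Theorem 1.** *Fix $d\ge3$, $k\ge2$, and $m\ge1$. The maximum of $\operatorname{rtw}_m(G)$ over all $n$-vertex $k$-NN graphs in $\mathbb R^d$ is $\Theta(n^{1-1/d}/\Lambda^m)$. The same holds for contact graphs of balls in $\mathbb R^d$.*

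This decides the conjecture for all parameters, as it is true in the remaining cases. For $k=1$ each component has at most one cycle, for $d=1$ the treewidth is at most $k$, and $d=2$ is covered by [5]. Table 1 compares the bounds.

| graphs | paths $m$ | $\operatorname{rtw}_m$ | reference |
|---|---|---|---|
| unit balls, bounded clique number | $d$ | $O(1)$ | [6] |
| $k$-NN and contact, $d=2$ | $1$ | $O(1)$ | [3, 5] |
| $k$-NN and contact, $d\ge3$ | any | $O(n^{1-1/d})$ | separators [14] |
| $k$-NN ($k\ge2$) and contact, $d\ge3$ | any | $\Theta(n^{1-1/d}/\Lambda^m)$ | Theorem 1 |

*Table 1: Worst-case bounds for fixed $d$, $k$, and $m$.*

**Large Treewidth and Small Diameter.** A connected graph of small diameter can use only a small part of $\mathbb Z^m$. The lower bound therefore follows from the next theorem, which we prove in Section 3.

**Theorem 2.** *For $d\ge3$ and all large $n$, there is a connected graph $F$ with at most $n$ vertices, maximum degree at most $2d$, treewidth $\Omega(n^{1-1/d})$, and diameter $O(\Lambda)$ that is a spanning subgraph of a $2$-NN graph in $\mathbb R^d$. The same holds with a contact graph of balls in place of the $2$-NN graph.*

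The upper bound of Theorem 1, proved in Section 4, implies that this diameter is optimal for the given treewidth.

Product structure theorems for minor-closed classes also allow apex vertices and clique-sums [3]. These additions do not lead to a structure theorem here either.

**Corollary 3.** *Suppose a graph containing $F$ has a tree decomposition in which every torso, after deleting at most $a$ vertices, has $\operatorname{rtw}_m$ at most $t$. Then $(a+1)(t+1)\in\Omega(n^{1-1/d}/\Lambda^m)$.*

**Relation to Earlier Work.** Comparing treewidth with diameter is a standard way to exclude product structure [4]. Merker, Scherzer, Schneider, and Ueckerdt [13] apply it to intersection graphs in the plane, where they use a coarse grid to shorten the distances in a fine one. Karol [10] notes that sparse disk graphs can have row-treewidth $\Omega(\sqrt n)$. The closest work in higher dimensions is by Ebrahimnejad and Lee [7], who construct ball packings with uniform polynomial growth and no small annular separators. Polynomial growth forces polynomial diameter, so the diameter argument loses a polynomial factor on such graphs.

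Most of the work below goes into the sharp bound rather than the mere failure of the conjecture. The natural way to get a small diameter is to stack $(d-1)$-dimensional grids of doubling mesh size, which discretizes hyperbolic space. However, this gives up one dimension in the treewidth. We instead run the shortcuts through the interior of a $d$-dimensional mesh.

Two steps of our proofs have counterparts in analysis. The random curves in Section 3.1 resemble curve families in Sierpiński carpets and sponges of positive measure [8, 12]. The estimate in Section 4.2 is akin to the mean porosity bound of Koskela and Rohde [11], and its proof adapts a classical duality argument for Marcinkiewicz integrals [9].

## 2 Preliminaries

All implicit constants may depend on $d$, $k$, and $m$, and $n$ is assumed to be sufficiently large.

### 2.1 Treewidth and Products

Two distinct vertices of the *strong product* $G\boxtimes H$ are adjacent if they are equal or adjacent in each coordinate. A *fiber* of $H\boxtimes\mathbb Z^m$ is a set $V(H)\times\{y\}$. The *torso* of a bag in a tree decomposition is the subgraph induced by the bag, with its intersection with each neighboring bag turned into a clique.

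We use two standard facts. First, in every tree decomposition of $G$, some torso has treewidth at least $\operatorname{tw}(G)$. Second, for every probability measure on $V(G)$, there is a set $S$ of at most $\operatorname{tw}(G)+1$ vertices such that each component of $G-S$ has measure at most $1/2$; see [15].

**Lemma 4** (cf. [4]). *If $G\subseteq H\boxtimes\mathbb Z^m$ meets at most $q$ fibers, then $\operatorname{tw}(G)+1\le q(\operatorname{tw}(H)+1)$. If $G$ is connected with diameter $\Delta$, then it meets at most $(\Delta+1)^m$ fibers.*

*Proof.* In a tree decomposition of $H$, replace each vertex by its at most $q$ copies in $G$. For the second claim, each of the $m$ coordinates changes by at most $1$ along an edge. ∎

### 2.2 Geometry and Analysis

We write $B(x,r)$ for the open ball with center $x$ and radius $r$. The *ply* of a family of balls is the largest number of interiors with a common point. A Möbius map from $\mathbb R^d\cup\{\infty\}$ to the unit sphere $\mathbb S^d$ sends balls to spherical caps and preserves ply and intersections.

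**Lemma 5** ([14]). *For every set of at least $d+3$ points in $\mathbb R^d$, there is a Möbius map to $\mathbb S^d$ such that every open hemisphere contains at most a fraction $\beta=\frac{d+1}{d+2}$ of the images.*

For a function $g\ge0$ on $\mathbb R^d$ or $\mathbb S^d$, let $\mathcal Mg(x)$ be the supremum of the averages of $g$ over balls centered at $x$. The Hardy–Littlewood inequality states that $\|\mathcal Mg\|_s=O(\|g\|_s)$ for every fixed $s>1$.

## 3 Nearest-Neighbor Graphs Do Not Admit Product Structure

In this section, we prove Theorem 2. We tile the box $K=[-8,8]^d$ with cubes of different sizes and take the graph formed by their edges. To make the diameter small, we place large tiles along certain lines, which we call *highways*. To make the treewidth large, we first construct a random curve that avoids the highways. We then choose the remaining tiles so small that the curve is unlikely to visit any particular one.

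### 3.1 Highways and How to Avoid Them

Let
$$N=\lceil\log_2n\rceil,\qquad \ell=20\big\lceil(12N)^{1/(d-1)}\big\rceil,\qquad t_j=200^{-j},\qquad D_j=\ell t_j\quad(j\in\mathbb Z).$$
For $j\in[N]$, let $i(j)\in[d]$ be congruent to $j$ modulo $d$. The highways of *level* $j$ form the set
$$T_j=\{x\in\mathbb R^d: x_i\in D_j\mathbb Z\text{ for all }i\ne i(j)\}.$$
These are parallel lines with spacing $D_j$, and the tiles along them will have side length $\Omega(t_j)$.

Let $\mu(x)$ be the number of levels $j$ with $\operatorname{dist}(x,T_j)\le5t_j$. The value of $\ell$ is chosen so that $\mu$ is small at most points.

**Lemma 6.** *We have $\int_K4^{\mu(x)}\,dx\le2\operatorname{vol}(K)$.*

*Proof.* Let $E_j$ be the set of points $x$ with $\operatorname{dist}(x_i,D_j\mathbb Z)\le5t_j$ for all $i\ne i(j)$. It contains the $5t_j$-neighborhood of $T_j$ and is a union of cubes of the lattice $t_j\mathbb Z^d$.

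Let $g\ge1$. At most $t_{j-g}/D_j+2$ multiples of $D_j$ lie within distance $5t_j$ of an interval of length $t_{j-g}$. Hence, the fraction of an axis-parallel cube of side $t_{j-g}$ that lies in $E_j$ is at most
$$\big(10/\ell+20\cdot200^{-g}\big)^{d-1}\le(20/\ell)^{d-1}+(40\cdot200^{-g})^{d-1}=:\theta(g).$$
By the choice of $\ell$ and since $d\ge3$, we have $\sum_{g=1}^N\theta(g)\le\frac1{12}+\frac1{12}=\frac16$.

For levels $j_1<\dots<j_s$ and $j_0=0$, applying this estimate one level at a time gives
$$\operatorname{vol}(K\cap E_{j_1}\cap\dots\cap E_{j_s})\le\operatorname{vol}(K)\prod_{i=1}^s\theta(j_i-j_{i-1}).$$
Now expand the product in $4^\mu\le\prod_j(1+3\cdot\mathbf 1_{E_j})$. The integral is at most $\operatorname{vol}(K)\sum_{s\ge0}3^s6^{-s}=2\operatorname{vol}(K)$. ∎

We say that a random curve has *density at most $\rho$* if its expected length inside each Borel set $X$, counted with multiplicity, is at most $\int_X\rho$. For $d\ge3$, a curve can be pushed around a line at a constant cost in density. Doing this for all levels yields the following lemma.

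**Lemma 7.** *There is a random rectifiable curve $\Gamma$ in $K$ such that*

1. *its two endpoints are independent and identically distributed,*
2. *almost surely, it has diameter greater than $1$ and distance greater than $t_j$ from $T_j$ for every $j\in[N]$, and*
3. *it has density at most $\rho=C\,2^{\mu}\mathbf 1_K$ for a constant $C$.*

*Proof.* Choose $x,y\in[0,1]^d$ and $z\in[3,4]^d$ uniformly and independently. Let $\Gamma_0$ consist of the segments $xz$ and $zy$. For each $u\in[0,1]$, the point $(1-u)x+uz$ has probability density at most $2^d$, and likewise for $y$. As the segments have bounded length, $\Gamma_0$ has density at most a constant $\rho_0=C$.

Define a map $\Phi_j$ on $\mathbb R^d\setminus T_j$ as follows. A point at distance $s<4t_j$ from a line of $T_j$ is moved radially away from this line to distance $2t_j+s/2$. All other points are fixed. Since $D_j\ge20t_j$, this map is well defined, injective, and locally Lipschitz. It moves each point by at most $2t_j$, and every point of its image has distance greater than $2t_j$ from $T_j$.

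At a point that is moved, the singular values of the derivative are $1$ along the line, $1/2$ in the radial direction, and $\lambda=(2t_j+s/2)/s\ge1$ in the other $d-2$ directions. Thus
$$\frac{\|D\Phi_j\|}{|\det D\Phi_j|}=2\lambda^{3-d}\le2.\tag{1}$$

We set $\Gamma_j=\Phi_j\circ\Gamma_{j-1}$ and $\Gamma=\Gamma_N$. In total, each point moves by at most $2/199$, so all these curves lie in $K$ and have diameter greater than $1$.

To see that $\Gamma_j$ is defined almost surely, assume inductively that $\Gamma_{j-1}$ has density at most a bounded function $\rho_{j-1}$. If $\Gamma_{j-1}$ meets $T_j$, then for every small $\varepsilon$ it has length at least $\varepsilon$ within distance $\varepsilon$ of $T_j$. For fixed $n$, this neighborhood has volume $O(\varepsilon^{d-1})$ in $K$. So the event has probability $O(\varepsilon^{d-2})$, which tends to $0$.

By (1) and a change of variables, $\Gamma_j$ has density at most $\rho_j$, where $\rho_j$ vanishes outside the image of $\Phi_j$ and
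$$\rho_j(\Phi_j(x))=\begin{cases}2\rho_{j-1}(x)&\text{if $\Phi_j$ moves $x$,}\\ \rho_{j-1}(x)&\text{otherwise.}\end{cases}$$

The maps after $\Phi_j$ move a point by at most $\sum_{i>j}2t_i<t_j$ in total. This proves the second property. It also shows that a point moved by $\Phi_j$ ends within distance $5t_j$ of $T_j$, so $\rho_N\le C2^\mu$. Finally, the endpoints of $\Gamma$ are the images of $x$ and $y$ under the same map. ∎

### 3.2 The Tiling

Let $\tau=An^{-(d-1)/d}$, where $A\ge1$ is a constant that we fix at the end. Let $f(x)$ be the largest $r\le1/4$ such that $\Gamma$ meets $B(x,r)$ with probability at most $\tau$. The maximum exists because the balls are open. The function $f$ is $1$-Lipschitz since $B(y,r-|x-y|)\subseteq B(x,r)$.

**Lemma 8.** *We have $f\ge t_N$ and $\int_Kf^{-d}=O(\tau^{-d/(d-1)})$, with a constant independent of $A$.*

*Proof.* If $\Gamma$ meets $B(x,r)$ with $r\le1/4$, then it also leaves $B(x,2r)$, and so it has length at least $r$ inside $B(x,2r)$. The probability of this is at most $r^{-1}\int_{B(x,2r)}\rho\le C'r^{d-1}\mathcal M\rho(x)$ for a constant $C'$. Hence
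$$f(x)\ge\min\Big\{\tfrac14,\ \Big(\frac{\tau}{C'\mathcal M\rho(x)}\Big)^{1/(d-1)}\Big\}.$$
As $\tau\ge2^{-N}$ and $\rho\le C2^N$, we get $f=\Omega(2^{-N})$, which exceeds $t_N$ for large $n$.

As $d/(d-1)\le2$ and $\tau\le1$, we also get $f^{-d}=O\big(\tau^{-d/(d-1)}(1+(\mathcal M\rho)^2)\big)$. By Lemma 6 we have $\|\rho\|_2=O(1)$, so the Hardy–Littlewood inequality completes the proof. ∎

We now add the highways by setting
$$\sigma(x)=\max\Big\{f(x),\ \max_{j\in[N]}\big(t_j-\operatorname{dist}(x,T_j)\big)\Big\}.$$
This function is $1$-Lipschitz. It satisfies $\sigma\ge t_N$ everywhere and $\sigma\ge t_j$ on $T_j$. By Lemma 7, almost surely $\sigma=f$ on $\Gamma$.

From $\sigma$ we obtain a graded tiling, as is common in mesh generation [1]. Let $\kappa=1/(10\sqrt d)$. Starting with $K$, split a cube into $2^d$ equal cubes whenever its side length exceeds $\kappa$ times the value of $\sigma$ at its center. The closed cubes that remain are the *tiles*.

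Let $Q$ be a tile of side $s$ and let $x\in Q$. Since $Q$ was not split, $s\le\kappa\sigma(x)+s/20$. Since its parent was split, $2s>\kappa\sigma(x)-s/10$. Together,
$$0.95\,s\le\kappa\sigma(x)\le2.1\,s.\tag{2}$$
Side lengths are powers of two, so those of intersecting tiles differ by a factor of at most $2$. Moreover, by (2) and Lemma 8, the number of tiles is
$$O\Big(\int_K\sigma^{-d}\Big)=O\big(n/A^{d/(d-1)}\big).\tag{3}$$

Let $F_0$ be the following graph. Its vertices are the corners of the tiles. Its edges, which we call *segments*, are obtained by cutting the one-dimensional faces of the tiles at all vertices.

**Lemma 9.** *The following statements hold.*

1. *Intersecting tiles share a corner, and each one-dimensional face consists of at most two segments.*
2. *Two distinct segments can meet only in a common endpoint. In that case, they form an angle of at least $90^\circ$ and their lengths differ by a factor of at most $4$.*
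3. *A segment of length $\lambda$ has distance at least $\lambda/2$ from every segment disjoint from it.*

*Proof.* Let $Q$ and $Q'$ be intersecting tiles with sides $s$ and $s'\in\{s,s/2\}$. In each coordinate, the interval of $Q'$ shares an endpoint with that of $Q$, which gives a common corner. All vertices in $Q$ belong to the lattice $(s/2)\mathbb Z^d$, so the segments on its one-dimensional faces have length $s$ or $s/2$.

If perpendicular one-dimensional faces of $Q$ and $Q'$ meet, then all coordinates of the common point are multiples of $s'$. This point is therefore a corner of $Q'$. Collinear faces are cut at the same vertices where they overlap. The first two statements follow.

For the third, let $e$ and $e'$ be segments on one-dimensional faces of tiles $Q$ and $Q'$ with sides $s$ and $s'$. Suppose that $e$ and $e'$ have distance less than $s/2$. If $s'<s/2$, then the ancestor of $Q'$ with side $s/2$ has distance less than $s/2$ from $Q$ and thus intersects $Q$. This ancestor was split, so a tile of side at most $s/4$ intersects $Q$, a contradiction. Hence both $e$ and $e'$ are unions of edges of the lattice $(s/2)\mathbb Z^d$. As their distance is less than $s/2$, they intersect. ∎

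### 3.3 Treewidth and Diameter

For a curve $\gamma$ in $K$, let $F_0(\gamma)$ be the subgraph formed by the one-dimensional faces of all tiles that meet $\gamma$. By Lemma 9, this subgraph is connected and has $O(1)$ vertices per tile. We apply this first to the random curve and then to a route along the highways.

**Lemma 10.** *We have $\operatorname{tw}(F_0)+1\ge2^{-d-1}/\tau$.*

*Proof.* Suppose $\Gamma$ meets a tile $Q$ with positive probability. Then $Q$ contains a point $x$ with $\sigma(x)=f(x)$. By (2), the diameter of $Q$ is less than $\sigma(x)$, so $Q\subseteq B(x,f(x))$. It follows that $\Gamma$ meets each tile with probability at most $\tau$.

By a fixed rule, assign to each point of $K$ a corner of a tile containing it. The endpoints of $\Gamma$ then give two independent random vertices with the same distribution. Choose a set $S$ of at most $\operatorname{tw}(F_0)+1$ vertices such that each component of $F_0-S$ has probability at most $1/2$.

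With probability at least $1/2$, the two vertices do not lie in a common component of $F_0-S$. In this case, $F_0(\Gamma)$ contains a vertex of $S$. Each vertex lies in at most $2^d$ tiles, and therefore $1/2\le2^d|S|\tau$. ∎

**Lemma 11.** *The diameter of $F_0$ is $O(N\ell)=O(\Lambda)$.*

*Proof.* Consider a straight line segment of length $O(\ell t)$ on which $\sigma\ge t$. By (2), every tile meeting it contains a cube of side $\kappa t/2.1$ that also meets it. These cubes have disjoint interiors and lie in a region of volume $O(\ell t^d)$. So the line segment meets $O(\ell)$ tiles. It thus suffices to join every point of $K$ to the origin by $N+1$ such line segments.

All roundings below are toward zero, so we stay in $K$. First, round every coordinate to a multiple of $D_{N-d}$. This move has length $O(\ell t_N)$, and $\sigma\ge t_N$ everywhere.

Then, for $j=N,N-1,\dots,1$, round coordinate $i(j)$ to a multiple of $D_{j-d}$. At step $j$, every other coordinate was last rounded to a multiple of some $D_{j'}$ with $j'<j$, so it is a multiple of $D_j$. Hence the move runs along $T_j$, where $\sigma\ge t_j$. Its length is at most $D_{j-d}=O(\ell t_j)$.

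At the end, every coordinate lies in $[-8,8]$ and is a multiple of $D_0=\ell>8$. We have therefore reached the origin. ∎

### 3.4 Proofs of Theorem 2 and Corollary 3

It remains to realize a subdivision of $F_0$ geometrically. Subdividing each edge a constant number of times does not decrease the treewidth, and it changes the size and the diameter by constant factors.

*Proof of Theorem 2.* Divide each segment into four equal parts, and take the vertices of $F_0$ together with the division points. Let $y$ be a division point on a segment $e$ of length $\lambda$. Its two neighbors on $e$ are at distance $\lambda/4$.

All other points are farther from $y$ by Lemma 9. Indeed, a segment disjoint from $e$ has distance at least $\lambda/2$. On a segment sharing an endpoint $w$ with $e$, the point $w$ is the unique point closest to $y$. Each of the four parts of $e$ has a division point as an endpoint, so the $2$-NN graph contains the subdivision of $F_0$.

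For a packing, place at each vertex $w$ a ball whose radius $a_w$ is one eighth of the length of the shortest segment at $w$. For a segment $ww'$ of length $\lambda$, we then have $a_w,a_{w'}\in[\lambda/32,\lambda/8]$. Fill the gap between the two balls with a chain of $16$ equal touching balls centered on the segment. Their radius is at most $\lambda/32$.

Balls on the same segment do not overlap, and balls on disjoint segments do not overlap by Lemma 9. Now consider two segments with a common endpoint $w$, and on each of them a ball other than the one at $w$. If their radii are $r$ and $r'$, then their centers have distances at least $2r$ and $2r'$ from $w$. So the centers are at least $2\sqrt{r^2+r'^2}>r+r'$ apart. Thus the balls form a packing whose contact graph contains a spanning subdivision of $F_0$.

In both cases, the subdivision $F$ has maximum degree at most $2d$. By (3), it has at most $n$ vertices if the constant $A$ is large enough. Lemmas 10 and 11 give its treewidth and diameter. ∎

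By Lemma 4, we have $\operatorname{rtw}_m(F)\in\Omega(n^{1-1/d}/\Lambda^m)$. We can add distant points or balls to reach exactly $n$ vertices, and the edges of $F$ are present in the $k$-NN graph for every $k\ge2$. This proves the lower bound of Theorem 1.

*Proof of Corollary 3.* Restrict the tree decomposition to $F$, and take a torso $T$ with $\operatorname{tw}(T)\ge\operatorname{tw}(F)$. Let $X$ be its set of at most $a$ deleted vertices, and let $\Delta$ be the diameter of $F$.

Removing $X$ from a breadth-first search tree of $F$ leaves at most $1+2da$ subtrees, each of diameter at most $2\Delta$. Two vertices of $T-X$ in the same subtree have distance at most $2\Delta$ in $T-X$, because each excursion outside the bag can be replaced by an edge of the torso. Hence $T-X$ meets at most $(1+2da)(2\Delta+1)^m$ fibers. Lemma 4 now gives
$$\operatorname{tw}(F)\le a+(1+2da)(2\Delta+1)^m(t+1).\qquad∎$$

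## 4 A Matching Upper Bound

We treat both graph classes at once. A *$p$-ply sphere system* for a graph $G$ assigns to each vertex $v$ a closed ball $B_v\subseteq\mathbb R^d$ and a nonempty connected set $\Sigma_v\subseteq B_v$ such that

- the balls $B_v$ have ply at most $p$,
- each $\Sigma_v$ is a union of at most $p$ spheres, and
- $\Sigma_u$ and $\Sigma_v$ intersect for every edge $uv$.

For a contact graph, take $\Sigma_v=\partial B_v$ and $p=1$.

For a $k$-NN graph, let $B_v$ be the ball around $v$ whose boundary contains the $k$-th nearest neighbor. Let $\Sigma_v$ consist of the $k$ spheres that have as a diameter the segment from $v$ to one of its $k$ nearest neighbors. The ply is $O(k)$ [14]. To see this, cover the directions at a point $x$ by $O(1)$ cones of angular diameter less than $60^\circ$. Among the points in one cone whose open balls contain $x$, the one farthest from $x$ has all others in its open ball. So there are at most $k$ of them.

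The following theorem therefore completes the proof of Theorem 1. In this section, constants may also depend on $p$.

**Theorem 12.** *Let $d\ge3$. If an $n$-vertex graph $G$ has a $p$-ply sphere system in $\mathbb R^d$, then $\operatorname{rtw}_m(G)\in O(n^{1-1/d}/\Lambda^m)$.*

Our plan is to decompose $G$ by separators and to spread each separator over about $\Lambda^m$ fibers. For this, we remove a small set $Z$ and place each remaining component at random in $\mathbb Z^m$. A vertex at distance $h$ from $Z$ can be spread over $h^m$ fibers. The main task is thus to find separators that mostly stay at distance $\Omega(\Lambda)$ from $Z$.

### 4.1 Weighted Separators

Given a set $W$ of at least $d+3$ vertices, choose distinct points in their balls and apply Lemma 5. We apply the resulting Möbius map to the whole sphere system and say that it is *normalized for $W$*. Each $B_v$ is now a cap with some angular radius $r_v$ and volume $\Theta(r_v^d)$. By the ply bound and Hölder's inequality, every vertex set $X$ satisfies
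$$\sum_{v\in X}r_v^d=O\Big(\operatorname{vol}\bigcup_{v\in X}B_v\Big),\qquad\sum_{v\in X}r_v=O\Big(|X|^{1-1/d}\Big(\operatorname{vol}\bigcup_{v\in X}B_v\Big)^{1/d}\Big).\tag{4}$$

We call $S\subseteq W$ a *separator of $W$* if each component of $G[W]-S$ has at most $\beta|W|$ vertices. The argument of [14] works with weights as follows.

**Lemma 13.** *Let the system be normalized for $W$. For all weights $w_v\ge0$, there is a separator $S$ of $W$ with total weight $w(S)=O(\sum_{v\in W}w_vr_v)$.*

*Proof.* Let $S$ consist of the vertices of $W$ whose caps meet a uniformly random great sphere. Adjacent vertices have intersecting caps, so the caps of each remaining component lie in one open hemisphere. Thus $S$ is a separator. It contains $v$ with probability $O(r_v)$, and the claim follows by taking expectations. ∎

With unit weights, (4) gives separators of size $O(|W|^{1-1/d})$. We remove such separators repeatedly until all components have at most $\sqrt n$ vertices, and we let $Z$ be the set of removed vertices. When $W$ is separated, charge $O(|W|^{-1/d})$ to each of its vertices. The charges to one vertex are bounded by a geometric series with sum $O(n^{-1/(2d)})$. Hence
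$$|Z|=O(n^{1-1/(2d)}).$$
The set $Z$ stays fixed from now on.

### 4.2 Short Paths Rarely Cross Many Scales

For a cap $C$ of radius $r_C$, let $\delta_C(x)$ be the spherical distance from $x$ to $\partial C$. All distances from $x$ to points of $\partial C$ lie in $[\delta_C(x),\delta_C(x)+2r_C]$. So $\ln(1+2r_C/\delta_C(x))$ bounds the range of scales around $x$ that $\partial C$ can bridge. We first bound the sum of these quantities over all nearby caps.

**Lemma 14.** *Let $\mathcal C$ be a finite family of caps on $\mathbb S^d$ with bounded ply, let $0<\varepsilon\le1$, and define*
$$\Psi(x)=\sum_{C\in\mathcal C:\ \delta_C(x)\le r_C/\varepsilon}\ln\Big(1+\frac{2r_C}{\delta_C(x)}\Big).$$
*Then $\|\Psi\|_s=O(\varepsilon^{1-d})$ for every fixed $s>1$.*

*Proof.* Let $s'=s/(s-1)$. By duality, it suffices to bound $\int\Psi g$ for $g\ge0$ with $\|g\|_{s'}=1$. Fix $q\in(1,s')$ and let $g^*=(\mathcal M(g^q))^{1/q}$. Then $g^*\ge\mathcal Mg$, and the Hardy–Littlewood inequality with exponent $s'/q$ gives $\|g^*\|_{s'}=O(1)$.

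Fix a cap $C$ and a point $y\in C$. Write $r=r_C$ and $\delta=\delta_C$, and let $\psi$ be the contribution of $C$ to $\Psi$. For $i\ge0$, the set $\{\delta\le2^ir\}$ lies within distance $3\cdot2^ir$ of $y$.

For $0<\lambda\le1$, the shell $\{\delta\le\lambda r\}$ has volume $O(\lambda r^d)$. So every fixed power of $\psi$ has integral $O(r^d)$ over $\{\delta\le r\}$. By Hölder's inequality, the integral of $\psi g$ over this set is $O(r^dg^*(y))$.

For $i\ge1$, we have $\psi\le2^{2-i}$ on $\{2^{i-1}r<\delta\le2^ir\}$. This set therefore contributes $O(2^{i(d-1)}r^dg^*(y))$, and it contributes nothing unless $2^{i-1}<1/\varepsilon$.

Altogether, $\int\psi g=O(\varepsilon^{1-d}r^dg^*(y))$. Averaging over $y\in C$ yields $\int\psi g=O(\varepsilon^{1-d}\int_Cg^*)$. We sum over all caps and use the ply bound to obtain
$$\int\Psi g=O\Big(\varepsilon^{1-d}\int_{\mathbb S^d}g^*\Big)=O(\varepsilon^{1-d}).\qquad∎$$

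We now use this to show that the small caps close to $Z$ in the graph have little volume. Let $L$ be a power of two with $\Lambda/2\le L\le\Lambda$, and set
$$\eta=\frac1{8d^2},\qquad a=n^{-1/d+\eta},\qquad R=n^{-1/d+2\eta}.$$
For a normalized system, let $Y_h$ be the set of vertices $v$ with $r_v\le a$ and $\operatorname{dist}_G(v,Z)\le h$.

**Lemma 15.** *For every normalization and every $1\le h\le L$, the union of the caps $B_v$ with $v\in Y_h$ has volume $O((h/L)^{d(m+1)})$.*

*Proof.* Choose a point $y_z\in\Sigma_z$ for each $z\in Z$. The points within distance $R$ of some $y_z$ have total volume $O(|Z|R^d)=O(n^{-1/(4d)})$, which is within the claimed bound. So consider a point $x\in B_v$ with $v\in Y_h$ that is farther than $R$ from every $y_z$. Ignoring a null set, we assume that $x$ lies on no sphere of the system.

Take a path with at most $h$ edges from $v$ to some $z\in Z$. The union of the sets $\Sigma_u$ along this path is connected and consists of at most $2ph$ spheres. It contains $y_z$ and a point within distance $2a$ of $x$. Hence it contains a point at every distance in $[2a,R]$ from $x$. Summing over the caps $C$ bounded by these spheres gives
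$$\sum_C\ln\Big(1+\frac{2r_C}{\delta_C(x)}\Big)\ge M:=\ln\frac R{2a}=\Theta(\log n).$$
Here, the cap bounded by a sphere of $\Sigma_u$ is the one contained in $B_u$. The family $\mathcal C$ of all such caps in the system has ply at most $p^2$.

Let $\varepsilon=\min\{1,M/(8ph)\}$. Each term with $\delta_C(x)>r_C/\varepsilon$ is at most $2\varepsilon$, so these terms sum to at most $M/2$. Therefore $\Psi(x)\ge M/2$ for the function $\Psi$ of Lemma 14. By Markov's inequality, the points with this property have volume $O((\varepsilon^{1-d}/M)^s)$.

Since $L=\Theta(M^{d/(d-1)})$, we have
$$\frac{\varepsilon^{1-d}}M=O\Big(\frac1M+\frac{h^{d-1}}{M^d}\Big)=O\big((h/L)^{1/2}\big).$$
Choosing $s=2d(m+1)$ proves the lemma. ∎

Let $\zeta_v=\min\{\operatorname{dist}_G(v,Z),L\}$ and $w_v=\max\{1,\zeta_v\}^{-m}$. The weight $w_v$ will bound the probability that $v$ lands in a given fiber.

**Lemma 16.** *Every vertex set $W$ has a separator $S_W$ with*
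$$w(S_W)=O\big(|W|^{1-1/d}/L^m+n^{1-1/d-\eta}\big).$$

*Proof.* If $|W|\le d+2$, take $S_W=W$. Otherwise, normalize for $W$. By Lemma 13, it suffices to bound $\sum_{v\in W}w_vr_v$.

By (4), the vertices with $r_v>a$ contribute at most $a^{1-d}\sum_vr_v^d=O(n^{1-1/d-\eta})$. The vertices at distance more than $L$ from $Z$ contribute $O(|W|^{1-1/d}/L^m)$.

For any other vertex $v$, let $h\le L$ be the smallest power of two with $h\ge\max\{1,\zeta_v\}$. Then $v\in Y_h$ and $w_v\le(2/h)^m$. By (4) and Lemma 15, these vertices contribute
$$O\Big(|W|^{1-1/d}\sum_{h=1,2,4,\dots,L}h^{-m}(h/L)^{m+1}\Big)=O\big(|W|^{1-1/d}/L^m\big).\qquad∎$$

### 4.3 Proof of Theorem 12

We build a rooted tree of vertex sets. Its root is $V(G)$, and the children of $W$ are the vertex sets of the components of $G[W]-S_W$, with $S_W$ from Lemma 16. The tree has depth $O(\log n)$ and $O(n\log n)$ nodes. The sets $S_W$ partition $V(G)$. If an edge joins $S_W$ and $S_{W'}$, then $W$ and $W'$ are equal or one is an ancestor of the other.

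Next, we define a random map $\varphi\colon V(G)\to\mathbb Z^m$. Let $\varphi=0$ on $Z$. For each component $X$ of $G-Z$ and each $i\in[m]$, choose $U_{X,i}\in[0,1]$ uniformly and independently, and set
$$\varphi_i(v)=\lfloor U_{X,i}\,\zeta_v\rfloor\qquad\text{for }v\in X.$$
Since $\zeta$ vanishes on $Z$ and changes by at most $1$ along an edge, each coordinate of $\varphi$ also changes by at most $1$ along an edge. Moreover, $\Pr[\varphi(v)=y]\le w_v$ for all $v$ and $y$.

Fix a node $W$ and a point $y\in\{0,\dots,L\}^m$, and let $J=|S_W\cap\varphi^{-1}(y)|$. Then $J$ is a sum of independent variables with values in $[0,\sqrt n]$, one for each component of $G-Z$ and a constant one for each vertex of $Z$. Its mean is at most $w(S_W)$. From $e^u\le1+2u$ on $[0,1]$, we get $\mathbb E\,e^{J/\sqrt n}\le e^{2w(S_W)/\sqrt n}$, and thus
$$\Pr\big[J>2w(S_W)+2\sqrt n\ln n\big]\le n^{-2}.$$
There are only $O(nL^m\log n)$ pairs $(W,y)$. So we can fix $\varphi$ such that, for all of them,
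$$|S_W\cap\varphi^{-1}(y)|\le q_W:=\big\lfloor2w(S_W)+2\sqrt n\ln n\big\rfloor.$$

Let $H$ have the vertices $(W,i)$ with $i\in[q_W]$. Two of them are adjacent if their nodes are equal or one is an ancestor of the other. Number the vertices within each set $S_W\cap\varphi^{-1}(y)$, and map the $i$-th one to $((W,i),y)$. This embeds $G$ as a subgraph of $H\boxtimes\mathbb Z^m$.

Finally, assign to each node the bag consisting of the vertices of $H$ at that node and its ancestors. This is a tree decomposition of $H$. The sizes $|W|$ decrease geometrically along every path from the root. By Lemma 16, each bag therefore has size
$$O\big(n^{1-1/d}/L^m+n^{1-1/d-\eta}\log n+\sqrt n\log^2n\big).$$
For $d\ge3$, this is $O(n^{1-1/d}/\Lambda^m)$. ∎

## 5 Open Questions

We have determined the worst-case order of $\operatorname{rtw}_m$ for nearest-neighbor graphs and ball packings in terms of the number of vertices. Our construction uses balls whose radii differ by a polynomial factor. For congruent balls, in contrast, $\operatorname{rtw}_d$ is bounded [6]. It would be interesting to understand the transition between these cases.

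**Question 17.** *What is the largest value of $\operatorname{rtw}_d$ for contact graphs of balls in $\mathbb R^d$ whose radii differ by a factor of at most $R$?*

Our lower bound relies on the polynomial growth of $\mathbb Z^m$. It does not exclude products with several factors of exponential growth.

**Question 18.** *Is every $k$-NN graph in $\mathbb R^d$ a subgraph of a strong product of boundedly many graphs of bounded degree and bounded treewidth?*
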